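\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\eqdef}{\triangleq}
\DeclareMathOperator{\rmc}{RM}
\DeclareMathOperator{\cor}{cor}

\begin{document}
\title{Reed-Muller Codes and the Ball-Covering Bound\\ for Generalized Covering Radii}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We write the $t$-th generalized covering radius of $\rmc(r,m)$ as $(1-2^{-t})2^m-\Delta_t(r,m)$ and bound it for every fixed $t$. For constant $r$ we prove $\Delta_t(r,m)=\Omega(m^{(r-1)/2}2^{m/2})$. Earlier bounds were of order $2^{m/2}$, and the ball-covering bound is of order $m^{r/2}2^{m/2}$. For all $1\leq r\leq m/2$ we find the exact exponent, $\Delta_t(r,m)=2^{m(1+H_2(r/m))/2+o(m)}$. We also prove that Reed-Muller codes of any constant rate asymptotically attain the ball-covering bound. To our knowledge, all three results are new even for the ordinary covering radius, $t=1$.
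\end{abstract}

\section{Introduction}

\IEEEPARstart{G}{eneralized} covering radii, introduced by Elimelech, Firer, and Schwartz~\cite{EFS}, measure how many coordinates must be altered to turn $t$ arbitrary words into codewords simultaneously. They govern the access cost of answering $t$ linear queries to a database at once. For the Reed-Muller code $\rmc(r,m)$ we denote the $t$-th radius by $R_t(r,m)$, and we set
\[\Delta_t(r,m)\eqdef(1-2^{-t})2^m-R_t(r,m).\]
The value $R_1(r,m)$ is the largest $r$-th order nonlinearity of a Boolean function in $m$ variables.

For $t=1$, the classical asymptotic bounds are due to Cohen and Litsyn~\cite{CL}. For constant $r\geq2$, the best bound we know of is that of Carlet and Mesnager~\cite{CM},
\[\Delta_1(r,m)\geq\tfrac{\sqrt{15}}{2}(1+\sqrt2)^{r-2}2^{m/2}-O(m^{r-2}).\]
Elimelech, Wei, and Schwartz~\cite{EWS} treated general $t$. For constant $r$ they placed $\Delta_t(r,m)$ between $\Omega(2^{m/2})$ and $O(m^{r/2}2^{m/2})$. For $r=\alpha m$, $0<\alpha<\frac12$, their two bounds on $\Delta_t(r,m)$ are exponentially far apart. In both cases the upper bound on $\Delta_t$ is the ball-covering bound. Later work includes bounds through generalized Hamming weights~\cite{LR} and results on codes of small length, e.g.,~\cite{WLW,KGP}. Li, Shangguan, and Wei~\cite{LSW} recently proved that, for every $t$, there exist linear codes whose asymptotic rate meets the ball-covering bound.

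We show that Reed-Muller codes are much closer to the ball-covering bound than was known. For every fixed $t$ we prove the following (see also Table~\ref{tab:summary}):
\begin{enumerate}
\item If $r$ is constant, then $\Delta_t(r,m)=\Omega(m^{(r-1)/2}2^{m/2})$ (Theorem~\ref{th:fixed}). The ratio between the upper and lower bounds drops from $O(m^{r/2})$ to $O(\sqrt m)$.
\item If $1\leq r\leq m/2$, then $\log_2\Delta_t(r,m)=\frac m2(1+H_2(r/m))+O(\sqrt m\log m)$ (Theorem~\ref{th:exponent}). Thus the ball-covering bound has the correct exponent.
\item If the rate of $\rmc(r,m)$ tends to $\kappa$, then $R_t(r,m)/2^m\to H_{2^t}^{-1}(1-\kappa)$ (Theorem~\ref{th:rate}). No sequence of codes of that rate does better.
\end{enumerate}
The first two results come from the characteristic function of the correlation between a given word and a random codeword. We show that it is very small on an interval, which forces the correlation to take a large value. The order $r=2$ needs a separate moment computation. The third result comes from a reduction of the worst case to the average case.

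Section~\ref{sec:prelim} fixes the notation and collects the tools. The bounds are proved in Section~\ref{sec:bounds}, and Section~\ref{sec:conc} describes what remains open.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $t$ is a constant and $q\eqdef2^t$. Implied constants may depend on $t$ and on any other parameter that is declared constant. Random objects are uniform and independent unless stated otherwise. We write $H_q$ for the $q$-ary entropy function, and $H_q^{-1}$ for its inverse with values in $[0,1-1/q]$.

\subsection{Covering radii and correlation}

We regard $\rmc(r,m)$ as the space of functions $\F_2^m\to\F_2$ of degree at most $r$. Its dimension is $K(r,m)\eqdef\sum_{i\leq r}\binom mi$. A binary $t\times2^m$ matrix is a map $\bv:\F_2^m\to\F_2^t$, and $d^{(t)}(\bv,\bc)$ counts the points at which $\bv$ and $\bc$ differ. Let $\rmc(r,m)^t$ be the set of matrices all of whose rows lie in $\rmc(r,m)$. Then
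\[R_t(r,m)=\max_{\bv}d^{(t)}(\bv,\rmc(r,m)^t).\]
The constant maps show that $\Delta_t(r,m)\geq0$. We use the ball-covering bound in two forms.

\begin{lemma}\label{lem:ball}
We have $H_q(R_t(r,m)/2^m)\geq1-K(r,m)/2^m$ and $\Delta_t(r,m)\leq\sqrt{t2^mK(r,m)}$.
\end{lemma}
\begin{IEEEproof}
A ball of radius $R_t(r,m)$ must occupy at least a $q^{-K(r,m)}$ fraction of the space. This fraction is at most $q^{2^m(H_q(R_t(r,m)/2^m)-1)}$. By Hoeffding's inequality it is also at most $\exp(-2\Delta_t(r,m)^2/2^m)$.
\end{IEEEproof}

Call $f:\F_2^m\to\{0,1,-1\}$ \emph{admissible} if its support has at least $2^{m+1-t}$ points. For a random $p\in\rmc(r,m)$ define
\[Y_f\eqdef\sum_xf(x)(-1)^{p(x)},\qquad\varphi_f(\theta)\eqdef\E e^{\ii\theta Y_f},\qquad\cor_r(f)\eqdef\max_pY_f=\max_p|Y_f|.\]

\begin{lemma}\label{lem:reduce}
If $\cor_r(f)\geq D$ for every admissible $f$, then $\Delta_t(r,m)\geq D/2$.
\end{lemma}
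\begin{IEEEproof}
Let $\bv$ have rows $v_1,\dots,v_t$. The last $t-1$ rows are simultaneously constant on a set $S$ with $|S|\geq2^{m+1-t}$. Put $f=1_S(-1)^{v_1}$. The codeword whose first row maximizes $Y_f$, and whose other rows are these constants, agrees with $\bv$ in at least $(|S|+D)/2$ points.
\end{IEEEproof}

\begin{lemma}\label{lem:analytic}
Let $T,w>0$. If $|\varphi_f(\theta)|\leq e^{-w}$ for all $\theta\in[T,2T]$, then $\cor_r(f)\geq w/(16T)$.
\end{lemma}
\begin{IEEEproof}
Put $D=\cor_r(f)$. The entire function $g(z)=\E e^{\ii z(Y_f+D)}$ is bounded by $1$ in the closed upper half-plane, and $g(\ii T)\geq e^{-2DT}$. For real $\theta$ we have $|g(\pm\theta)|=|\varphi_f(\theta)|$. The Poisson inequality for bounded analytic functions gives
\[-2DT\leq\ln|g(\ii T)|\leq\frac1\pi\int_{-\infty}^{\infty}\frac{T\ln|g(\theta)|}{\theta^2+T^2}\,d\theta\leq-\frac{2w}{5\pi},\]
and $5\pi<16$.
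\end{IEEEproof}

\subsection{Ranks of sets of points}

For $x\in\F_2^\ell$, let $\nu_d(x)$ be the vector of values at $x$ of all the multilinear monomials of degree at most $d$. The \emph{$d$-rank} of a set of points is the rank of the corresponding vectors. The set is \emph{$d$-independent} if these vectors are independent. Equivalently, a random polynomial of degree at most $d$ takes independent uniform values on it. A minimal dependent set is a \emph{$d$-circuit}, and its vectors sum to zero. The following fact is a form of the weight hierarchy of Reed-Muller codes.

\begin{lemma}[\cite{Wei,KS}]\label{lem:rank}
A set of at least $2^j$ points has $d$-rank at least $K(d,j)$. In particular, a space of dimension less than $\binom jd$ contains $\nu_d(x)$ for fewer than $2^j$ points $x$.
\end{lemma}

\subsection{Gowers norms}

For a complex function $F$ on a finite vector space over $\F_2$, the Gowers norm is given by
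\[\|F\|_{U^k}^{2^k}\eqdef\E_{b_0,\dots,b_k}\prod_{u\in\F_2^k}\mathcal C^{|u|}F\Big(b_0+\sum_iu_ib_i\Big),\]
where $\mathcal C$ is complex conjugation and $|u|$ is the Hamming weight. It is multiplicative under tensor products. It is unchanged by translation, by conjugation, and, for $k\geq2$, by multiplication by a character. We need two standard consequences of the Cauchy-Schwarz inequality (see~\cite[App.~B]{GT}):
\begin{align}
\Big|\E_{b_0,\dots,b_k}\prod_{u\in\F_2^k}F_u\Big(b_0+\sum_iu_ib_i\Big)\Big|&\leq\prod_u\|F_u\|_{U^k},\label{eq:gcs}\\
\big|\E_{y_1,y_2,y_3}F(y_1+y_2+y_3)G_1(y_2,y_3)G_2(y_1,y_3)G_3(y_1,y_2)\big|&\leq\|F\|_{U^3}\quad\text{if all }|G_i|\leq1.\label{eq:box}
\end{align}
For $r=2$ only, we also use the polynomial inverse theorem of Gowers, Green, Manners, and Tao.

\begin{theorem}[{\cite[Corollary~1.6]{GGMT}}]\label{th:inverse}
There is an absolute constant $c_*\geq1$ such that every $f:\F_2^m\to\{0,1,-1\}$ satisfies $\cor_2(f)=\Omega(2^m\|f\|_{U^3}^{c_*})$.
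\end{theorem}

The next lemma trades a small frequency on the whole space for a large frequency on a sparse random set. Define $\psi_\beta:\F_2^{k+1}\to\mathbb C$ by
\[\psi_\beta(z_0,\dots,z_k)\eqdef\begin{cases}\exp(\ii\beta(-1)^{z_0})&z_1=\dots=z_k=0,\\1&\text{otherwise.}\end{cases}\]

\begin{lemma}\label{lem:diff}
Let $f:\F_2^m\to\{0,1,-1\}$ have support $S$, and let $a_1,\dots,a_k\in\rmc(\delta,m)$, where $\delta\leq r$. For $u\in\F_2^k$ put $S_u=\{x\in S:a_i(x)=u_i\text{ for all }i\}$. For every real $\beta$ there are signs $\varepsilon_x=\pm1$ such that
\begin{equation}\label{eq:diff}
|\varphi_f(2^{-k}\beta)|\leq\prod_{u\in\F_2^k}\Big|\E_h\prod_{x\in S_u}\psi_{\varepsilon_x\beta}(h(x))\Big|^{2^{-k}},
\end{equation}
where $h=(h_0,\dots,h_k)$ is random in $\rmc(r-\delta,m)^{k+1}$.
\end{lemma}
\begin{IEEEproof}
For random $b_i\in\rmc(r-\delta,m)$, the polynomial $p+b_0+\sum_ia_ib_i$ has the same distribution as $p$. Fix the $p$ for which the expectation over the $b_i$ has the largest modulus, and put $\varepsilon_x=f(x)(-1)^{p(x)}$. Apply~\eqref{eq:gcs} to
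\[F_u(b)=\exp\Big(\ii2^{-k}\beta\sum_{x\in S_u}\varepsilon_x(-1)^{b(x)}\Big).\]
The sum $\sum_{v\in\F_2^k}(-1)^{|v|+h_0(x)+\sum_iv_ih_i(x)}$ equals $2^k(-1)^{h_0(x)}$ if $h_1(x)=\dots=h_k(x)=1$, and vanishes otherwise. Replacing $h_i$ by $h_i+1$ for $i\geq1$, we see that $\|F_u\|_{U^k}^{2^k}$ is the expectation in~\eqref{eq:diff}.
\end{IEEEproof}

\section{Bounds}
\label{sec:bounds}

We consider in turn constant $r$, constant $r/m$, and constant rate. The three subsections are independent of one another.

\subsection{The case where $r$ is constant}

For $r\geq3$ we shall use Lemma~\ref{lem:diff} with $\delta=1$. This requires control of the common zeros of random polynomials of degree $d=r-1$, with failure probability $2^{-\Omega(m^d)}$. In the next four lemmas $d\geq2$ is constant, the number of variables $\ell$ is sufficiently large, and
\[J_\ell\eqdef\binom{\lfloor\ell/4\rfloor}{d-1}=\Theta(\ell^{d-1}).\]
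The first two are versions of estimates of Ben-Eliezer, Hod, and Lovett~\cite{BHL} and of Alrabiah, Goodman, Mosheiff, and Ribeiro~\cite{AGMR}. We prove them in the form we need.

\begin{lemma}\label{lem:zerosum}
For every $J\geq1$, random points $x_1,\dots,x_J\in\F_2^\ell$ satisfy $\sum_i\nu_d(x_i)=0$ with probability at most $2^{-\ell\min\{J,J_\ell\}/5}$.
\end{lemma}
\begin{IEEEproof}
Let $y_i$ consist of the first $\lceil\ell/2\rceil$ coordinates of $x_i$, and let $\rho$ be the $(d-1)$-rank of the $y_i$. Each remaining coordinate $s$ must satisfy $\sum_ix_{i,s}\nu_{d-1}(y_i)=0$. Given the $y_i$, these conditions hold with probability $2^{-\rho\lfloor\ell/2\rfloor}$. By Lemma~\ref{lem:rank}, for $i\leq J_\ell$ the point $y_i$ fails to increase the rank with conditional probability at most $2^{-\ell/4}$. Hence
\[\E2^{-\rho\lfloor\ell/2\rfloor}\leq(2^{-\lfloor\ell/2\rfloor}+2^{-\ell/4})^{\min\{J,J_\ell\}},\]
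and the claim follows.
\end{IEEEproof}

\begin{lemma}\label{lem:bias}
Let $A\subseteq\F_2^\ell$ with $|A|\geq2^{\ell/100}$. A random $h\in\rmc(d,\ell)$ satisfies $|\E_{x\in A}(-1)^{h(x)}|\leq\ell^{-2}$ with probability $1-2^{-\Omega(\ell^d)}$.
\end{lemma}
\begin{IEEEproof}
Let $s=\lfloor\ell/300\rfloor$. By Chebyshev's inequality, a random affine map $\pi:\F_2^\ell\to\F_2^s$ has a fiber with more than $2^{1-s}|A|$ points of $A$ with probability at most $2^{2s}/|A|<1$. Fix a $\pi$ with no such fiber, and let $J$ be the largest even integer not exceeding $J_s$. The $J$-th moment of $\E_{x\in A}(-1)^{h(x)}$ is the probability that $\sum_{i\leq J}\nu_d(x_i)=0$ for random $x_i\in A$. This event implies $\sum_i\nu_d(\pi(x_i))=0$, so by Lemma~\ref{lem:zerosum} its probability is at most $2^J2^{-sJ/5}$. By Markov's inequality, the failure probability is at most $(2\ell^22^{-s/5})^J=2^{-\Omega(\ell^d)}$.
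\end{IEEEproof}

Let $h_1,h_2,\dots$ be random in $\rmc(d,\ell)$, and let $Z_j$ be the set of common zeros of $h_1,\dots,h_j$. Call a $d$-circuit \emph{short} if it has at most $J_\ell/2$ points, and \emph{long} otherwise. Put $j_0=\lceil59\ell/60\rceil$, and let $W$ be the union of the short circuits contained in $Z_{j_0}$.

\begin{lemma}\label{lem:short}
With probability $1-2^{-\Omega(\ell^d)}$ we have $|W|\leq2^{O(\ell^{1-1/d})}$.
\end{lemma}
\begin{IEEEproof}
If $W$ has $d$-rank less than $J_\ell/2$, the bound follows from Lemma~\ref{lem:rank}. Otherwise, adding short circuits one at a time gives a union of circuits in $Z_{j_0}$ with $d$-rank $\rho\in[J_\ell/2,J_\ell]$. Let $I$ be an ordered basis of this union. Every point of $I$ lies in a fundamental circuit. Thus there are points $z_1,\dots,z_s\notin I$ and sets $I_1,\dots,I_s$ with union $I$ such that each $I_i\cup\{z_i\}$ is a circuit. Call a $d$-independent tuple with this property \emph{tangled}. We bound the fraction of $\rho$-tuples that are tangled. Take $s$ minimal, so that each $I_i$ has a point $y_i$ lying in none of the other sets.

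Suppose that $s\geq\rho/20$. We lower the degree by multiplying by an affine function, as in~\cite{ASW}. Choose an affine $L_i$ with $L_i(z_i)=0$ and $L_i(y_i)=1$. Then $\sum_{y\in I_i}L_i(y)\nu_{d-1}(y)=0$. The points $y_i$ show that these $s$ relations are independent. Hence, for at least $\rho/20$ entries $y$ of $I$, the vector $\nu_{d-1}(y)$ is spanned by its predecessors. By Lemma~\ref{lem:rank}, in a random tuple this happens at a given position with conditional probability at most $2^{-3\ell/4}$. These tuples therefore form a fraction at most $2^{\rho-3\ell\rho/80}$.

Suppose that $s<\rho/20$. The symmetric difference of a random subfamily of the $s$ circuits contains each point of $I$ with probability $\frac12$. So some $\rho/2$ or more entries of $I$, together with $s'<\rho/20$ further points, have vectors $\nu_d$ summing to zero. By Lemma~\ref{lem:zerosum}, these tuples form a fraction at most
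\[2^\rho\sum_{s'<\rho/20}2^{\ell s'}2^{-\ell\rho/10}\leq2^{\rho+1-\ell\rho/20}.\]

In total there are at most $2^{29\ell\rho/30}$ tangled $\rho$-tuples. Each is independent, and so lies in $Z_{j_0}$ with probability $2^{-j_0\rho}$. The failure probability is at most $\sum_{\rho\geq J_\ell/2}2^{-\ell\rho/60}=2^{-\Omega(\ell^d)}$.
\end{IEEEproof}

\begin{lemma}\label{lem:free}
Let $\sigma>0$ be constant, and let $S\subseteq\F_2^\ell$ with $|S|\geq\sigma2^\ell$. Suppose that $w\eqdef2^{\ell-k}$ satisfies $\ell J_\ell/200\leq w\leq\ell J_\ell/50$. With probability $1-2^{-\Omega(w)}$, at least $\sigma w/4$ points of $S\cap Z_k$ lie in no $d$-circuit contained in $Z_k$.
\end{lemma}
\begin{IEEEproof}
Note that $w=\Theta(\ell^d)$ and $k>j_0$. We shall discard $O(\ell)$ events, each of probability $2^{-\Omega(w)}$. Applying Lemma~\ref{lem:bias} repeatedly, we may assume that $|S\cap Z_j|\geq\sigma2^{\ell-j}(1-\ell^{-2})^j$ for all $j\leq j_0$. For $j\geq j_0$ put $A_j=(S\cap Z_j)\setminus W$. This set is determined by $h_1,\dots,h_j$ and contains no short circuit. By Lemma~\ref{lem:short} we may assume that $|A_{j_0}|\geq\sigma2^{\ell-j_0}/2$.

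Let $0\leq b\leq k-j_0$. A circuit of size $J$ has rank $J-1$. By Lemma~\ref{lem:zerosum}, the expected number of long circuits of size $J$ in $Z_{k-b}$ is at most
\[\frac{2^{\ell J}}{J!}\,2^{-\ell J_\ell/10}\,2^{-(k-b)(J-1)}\leq2^{\ell-\ell J_\ell/10}\frac{(2^bw)^J}{J!}.\]
The sum over all $J$ with $bJ\leq w$ is at most $2^{\ell-\ell J_\ell/10}(2e)^w\leq2^{\ell-\ell J_\ell/20}$. We may therefore assume that $Z_k$ contains no long circuit, and that for $b\geq1$ every subset of $A_{k-b}$ of size at most $w/b$ is $d$-independent.

Now let $b\geq1$ and condition on $h_1,\dots,h_{k-b}$. Suppose that $A_{k-b}$ has this independence property and that its size is $N\geq\sigma2^bw/4$. Let $J$ be the largest even integer not exceeding $\sigma w/(1600b)$. Since $w/b\to\infty$, we have $bJ=\Omega(w)$. The $J$-th moment of $\sum_{x\in A_{k-b}}(-1)^{h_{k-b+1}(x)}$ is the same as for independent signs, and so is at most $(JN)^{J/2}$. With $\epsilon_b=2^{-b/4}/20$, the inequality $|A_{k-b+1}|\geq(1-\epsilon_b)N/2$ thus fails with probability at most
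\[\Big(\frac{J}{\epsilon_b^2N}\Big)^{J/2}\leq2^{-bJ/4}=2^{-\Omega(w)}.\]
Since $\prod_{b\geq1}(1-\epsilon_b)>\frac12$, induction gives $|A_{k-b}|\geq\sigma2^bw/4$ for all $b$, down to $b=0$. Every circuit in $Z_k$ is short, so it lies in $W$ and avoids $A_k$.
\end{IEEEproof}

The argument above needs $d\geq2$. For $r=2$ we show instead that, when $\|f\|_{U^3}$ is exponentially small, $Y_f$ has nearly Gaussian moments up to an order linear in $m$. Moments of bounded order were used in~\cite{CM}. The appearance of self-dual codes is familiar from the moments of stabilizer states~\cite{GNW}, and our use of~\eqref{eq:box} follows the generalized von Neumann argument of~\cite{GT}.

\begin{lemma}\label{lem:moments}
There is an absolute constant $c_0>0$ with the following property. Let $r=2$, $j\geq2$, and $f:\F_2^m\to\{0,1,-1\}$. Put $\sigma=\E f^2$ and $\eta=\max\{\|f\|_{U^3},2^{-m}\}$. If $2^{c_0j}\sqrt\eta\leq1$, then
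\[\big|2^{-mj}\E Y_f^{2j}-(2j-1)!!\,\sigma^j\big|\leq j!\,2^{c_0j}\sqrt\eta.\]
\end{lemma}
\begin{IEEEproof}
The moment $\E Y_f^{2j}$ is the sum of $\prod_if(x_i)$ over all $m\times2j$ matrices, with columns $x_1,\dots,x_{2j}$, whose row space is self-orthogonal. Define $\mu$ on the self-orthogonal codes of length $2j$ by $\sum_{C'\supseteq C}\mu(C')=1$. Then
\begin{equation}\label{eq:mobius}
2^{-mj}\E Y_f^{2j}=\sum_C\mu(C)\Lambda(C),\qquad\Lambda(C)\eqdef2^{-mj}\sum_{x\in C^m}\prod_{i=1}^{2j}f(x_i).
\end{equation}
If $\dim C=j-l$, then $|\Lambda(C)|\leq2^{-ml}\leq\eta^l$. Also $|\mu(C)|\leq2^{3jl}$. Indeed, $\mu(C)=1$ for $l=0$, and for $l\geq1$ induction gives $|\mu(C)|\leq1+\sum_{i=1}^l2^{2ji}2^{3j(l-i)}\leq2^{3jl}$.

Every such $C$ lies in a self-dual code $D$. For each $D$ fix an information set $B$, with complement $B'$. Then $D=\{(y,yM):y\in\F_2^B\}$ for a $B\times B'$ matrix $M$ with $M^{-1}=M^{\top}$. A \emph{frame of size $s$} consists of disjoint $I,I''\subseteq B$ and of $I'\subseteq B'$, all of size $s$, such that the submatrices $M_{I,I'}$ and $M_{I'',I'}$ are invertible. Let $s(D)$ be the largest size of a frame, and fix a frame of that size.

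We first show that
\begin{equation}\label{eq:frame}
|\Lambda(C)|\leq\eta^{s(D)}\qquad\text{for all }C\subseteq D.
\end{equation}
There are linear maps $T_1,T_2,T_3:\F_2^I\to D$, each acting as the identity on the coordinates $I$, whose images vanish on $B\setminus I$, on $B'\setminus I'$, and on $I'$, respectively. For $T_1$ use the words $(y,yM)$ with $y$ supported on $I$. For $T_2$ use the words $(zM^\top,z)$ with $z$ supported on $I'$, and the invertibility of $M_{I,I'}$. For $T_3$ use $(y,yM)$ with $y$ supported on $I\cup I''$, and the invertibility of $M_{I'',I'}$.

The indicator of $C^m$ is an average of characters, and $|D^m|=2^{mj}$. So $\Lambda(C)$ is an average of expressions $\E_{x\in D^m}\prod_if_i(x_i)$, where each $f_i$ is $f$ times a character. Replace $x$ by $x+T_1y_1+T_2y_2+T_3y_3$, where $y_1,y_2,y_3\in(\F_2^m)^I$ are random and the maps act row by row. Each factor with $i\notin I$ is independent of one of $y_1,y_2,y_3$. For fixed $x$, inequality~\eqref{eq:box} bounds the average by $\|\bigotimes_{i\in I}f_i\|_{U^3}=\|f\|_{U^3}^{s(D)}$. This proves~\eqref{eq:frame}.

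Next we count the codes with $s(D)=s$. Let $c$ be a column of $M$ outside $I'$. Adding suitable combinations of the columns in $I'$ to $c$ gives a vector $c'$ vanishing on $I$ and a vector $c''$ vanishing on $I''$. Suppose that both have weight at least $2$ outside $I\cup I''$. Then there are distinct $b',b''\in B\setminus(I\cup I'')$ with $c'_{b'}=c''_{b''}=1$. Adding $b'$ to $I$, $b''$ to $I''$, and the index of $c$ to $I'$ gives a larger frame, which is impossible. Hence, given the columns in $I'$, there are at most $2^{3s}(j+1)$ choices for $c$. The number of codes is therefore at most
\[5^{2j}\cdot2^{sj}\cdot\big(2^{3s}(j+1)\big)^j\leq j!\,2^{O((s+1)j)},\]
where $5^{2j}$ accounts for the choice of $B,I,I',I''$.

Finally, $s(D)=0$ holds exactly when $M$ is a permutation matrix, that is, when $D$ is generated by the pairs of a perfect matching. There are $(2j-1)!!$ such codes, and each contributes $\sigma^j$ to~\eqref{eq:mobius}. Every other $C$ has codimension $l$ in some $D$ with $s(D)=s$ and $s+l\geq1$, and then $|\Lambda(C)|\leq\eta^{(s+l)/2}$. Each $D$ has at most $2^{jl}$ subcodes of codimension $l$. For an absolute constant $c_1$, the remaining terms thus total at most
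\[j!\sum_{s+l\geq1}\big(2^{c_1j}\sqrt\eta\big)^{s+l}\]
in absolute value. The claim follows with $c_0=c_1+2$.
\end{IEEEproof}

\begin{theorem}\label{th:fixed}
For all constants $r,t\geq1$ there is $c>0$ such that, for all sufficiently large $m$,
\[R_t(r,m)\leq\Big(1-\frac1{2^t}\Big)2^m-c\,m^{(r-1)/2}2^{m/2}.\]
\end{theorem}
\begin{IEEEproof}
By Lemma~\ref{lem:reduce}, it suffices to bound $\cor_r(f)$ from below for admissible $f$. For $r=1$, Parseval's identity gives $\cor_1(f)\geq2^{(m+1-t)/2}$.

Let $r=2$ and $\gamma=1/(4c_*)$. If $\|f\|_{U^3}\geq2^{-\gamma m}$, then Theorem~\ref{th:inverse} gives $\cor_2(f)=\Omega(2^{3m/4})$. Otherwise, apply Lemma~\ref{lem:moments} with $j=\lfloor\gamma m/(4c_0+4t)\rfloor$. Since $\sigma\geq2^{1-t}$, we have $2^{c_0j}\sqrt\eta\leq\sigma^j/2$. Hence
\[\cor_2(f)^{2j}\geq\E Y_f^{2j}\geq\tfrac12\,j!\,(\sigma2^m)^j,\]
and $\cor_2(f)=\Omega(\sqrt{m2^m})$.

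Let $r\geq3$ and $d=r-1$. Take the least $k$ for which $\ell=m-k$ and $w=2^{\ell-k}$ satisfy $w\leq\ell J_\ell/50$. Then $\ell\geq m/2$, and minimality gives $w\geq\ell J_\ell/200$. Apply Lemma~\ref{lem:diff} with $\beta\in[\pi/3,2\pi/3]$, taking the first $k$ coordinates as the $a_i$. Each $S_u$ lies in a copy of $\F_2^\ell$, on which the $h_i$ are random elements of $\rmc(d,\ell)$. Since $f$ is admissible, at least a $2^{-t}$ fraction of the $u$ have $|S_u|\geq2^{\ell-t}$.

Fix such a $u$. Only the points of $S_u\cap Z_k$ contribute to the product in~\eqref{eq:diff}. At the points lying in no circuit of $Z_k$, the values of $h_0$ are uniform, and are independent of each other and of its remaining values on $Z_k$. On averaging over $h_0$, each such point of $S_u$ contributes a factor $|\cos\beta|\leq\frac12$. By Lemma~\ref{lem:free}, the expectation belonging to $u$ has modulus at most $2^{-\Omega(w)}$. For the other $u$ it has modulus at most $1$. Thus $|\varphi_f(2^{-k}\beta)|\leq2^{-\Omega(w)}$, and Lemma~\ref{lem:analytic} gives
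\[\cor_r(f)=\Omega(w2^k)=\Omega(\sqrt{w2^m})=\Omega(m^{(r-1)/2}2^{m/2}).\]
\end{IEEEproof}

\subsection{The case where $r/m$ is constant}

When $r$ grows we can afford nonlinear polynomials $a_i$. A second application of~\eqref{eq:gcs} then replaces the study of random zero sets.

\begin{prop}\label{prop:fibers}
Let $k\geq1$ and $2\delta\leq r$, and let $a_1,\dots,a_{2k}\in\rmc(\delta,m)$. If every fiber of $(a_1,\dots,a_{2k}):\F_2^m\to\F_2^{2k}$ is $(r-2\delta)$-independent, then $\Delta_t(r,m)\geq2^{m-k-t}/100$.
\end{prop}
\begin{IEEEproof}
Let $\beta\in[\pi/2,\pi]$. We first show that
\begin{equation}\label{eq:psi}
\|\psi_{\pm\beta}\|_{U^k}^{2^k}\leq\tfrac34.
\end{equation}
With probability more than $\frac14$, the projections of $b_1,\dots,b_k\in\F_2^{k+1}$ to the last $k$ coordinates are linearly independent. In that case exactly one of the points $b_0+\sum_iu_ib_i$ has $z_1=\dots=z_k=0$, and averaging over $b_0$ gives $\cos\beta\leq0$. In all other cases the product has modulus $1$. This proves~\eqref{eq:psi}.

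Let $f$ be admissible with support $S$, and apply Lemma~\ref{lem:diff} to $a_1,\dots,a_k$. Split each $S_u$ into sets $S_{u,v}$, $v\in\F_2^k$, according to the values of $a_{k+1},\dots,a_{2k}$. The tuple $h$ has the same distribution as $h+g_0+\sum_ia_{k+i}g_i$, with random $g_i\in\rmc(r-2\delta,m)^{k+1}$. For fixed $h$, the product over $S_u$ becomes $\prod_vG_v(g_0+\sum_iv_ig_i)$, where
\[G_v(g)=\prod_{x\in S_{u,v}}\psi_{\varepsilon_x\beta}(h(x)+g(x)).\]
A random $g$ takes independent uniform values on $S_{u,v}$. Hence $\|G_v\|_{U^k}=\prod_{x\in S_{u,v}}\|\psi_{\varepsilon_x\beta}\|_{U^k}$. By~\eqref{eq:gcs} and~\eqref{eq:psi}, the expectation belonging to $u$ in~\eqref{eq:diff} has modulus at most $(3/4)^{2^{-k}|S_u|}$. Therefore
\[|\varphi_f(2^{-k}\beta)|\leq(3/4)^{4^{-k}|S|}.\]
Lemma~\ref{lem:analytic} with $T=\pi2^{-k-1}$ gives $\cor_r(f)\geq2^{-k}|S|/100$, and we apply Lemma~\ref{lem:reduce}.
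\end{IEEEproof}

\begin{theorem}\label{th:exponent}
For constant $t$, uniformly in $1\leq r\leq m/2$,
\[R_t(r,m)=\Big(1-\frac1{2^t}\Big)2^m-2^{\frac m2(1+H_2(r/m))+O(\sqrt m\log m)}.\]
\end{theorem}
\begin{IEEEproof}
The upper bound on $\Delta_t(r,m)$ follows from Lemma~\ref{lem:ball} and $K(r,m)\leq2^{mH_2(r/m)}$. For the lower bound let $\delta=\lceil\sqrt m\rceil$. If $r<2\delta$, then $mH_2(r/m)=O(\sqrt m\log m)$, and $\Delta_t(r,m)\geq\Delta_t(1,m)=\Omega(2^{m/2})$ suffices.

Otherwise put $\alpha=(r-2\delta)/m$. Divide the variables into at most $\delta$ groups, of sizes $1\leq m_j\leq\delta$, and put $r_j=\lfloor\alpha m_j\rfloor$. A Hamming ball of radius $r_j$ in $\F_2^{m_j}$ is an information set of $\rmc(r_j,m_j)$, and so is $r_j$-independent. Choose $\lceil m_j2^{m_j}/K(r_j,m_j)\rceil$ such balls at random. The expected number of uncovered points is at most $2^{m_j}e^{-m_j}<1$, so some choice covers $\F_2^{m_j}$. Label each point by the binary index of a ball containing it. The number of bits in a label is at most
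\[m_j-\log_2K(r_j,m_j)+O(\log m)\leq m_j(1-H_2(\alpha))+O(\log m).\]

Each bit depends on at most $\delta$ variables, and so has degree at most $\delta$. Let $a_1,\dots,a_{2k}$ be the bits of all the groups, padded with zero polynomials to a positive even number. Each fiber is a Cartesian product of $r_j$-independent sets. Multiplying interpolating polynomials shows that it is $(r-2\delta)$-independent, because $\sum_jr_j\leq r-2\delta$. By concavity, $H_2(r/m)-H_2(\alpha)\leq H_2(2\delta/m)$, and so
\[2k\leq m(1-H_2(r/m))+O(\sqrt m\log m).\]
Proposition~\ref{prop:fibers} completes the proof.
\end{IEEEproof}

\subsection{The case where the rate is constant}

By the central limit theorem, uniformly in $r$,
\begin{equation}\label{eq:clt}
K(r,m)/2^m=\Phi\big((2r-m)/\sqrt m\big)+o(1),
\end{equation}
where $\Phi$ is the standard normal distribution function. We first cover a random word. For $t=1$ this can be deduced from the capacity theorem of Reeves and Pfister~\cite{RP}; see~\cite{PB} for related smoothing results. For general $t$ we adapt the camellia boosting argument of Abbe and Sandon~\cite{AS}.

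\begin{lemma}\label{lem:average}
Suppose that $m\to\infty$ and $K(r,m)/2^m\to\kappa\in(0,1)$, and put $\rho=H_q^{-1}(1-\kappa)$. A random $\bv$ satisfies $\E d^{(t)}(\bv,\rmc(r,m)^t)\leq(\rho+o(1))2^m$.
\end{lemma}
\begin{IEEEproof}
Put $n=2^m$, fix $0<\rho'<\rho$, and let $\gamma=1-\kappa-H_q(\rho')>0$. Let $X$ be random in $\rmc(r,m)^t$ and let $Y=X+Z$. Here the symbols of $Z$ are independent, each being zero with probability $1-\rho'$ and otherwise uniform on $\F_2^t\setminus\{0\}$. Entropies are to base $q$.

Let $V\subseteq\F_2^m$ be a linear subspace of codimension $k=\lfloor m^{1/3}\rfloor$, and put $V^*=V\setminus\{0\}$. The code restricted to $V$ is a copy of $\rmc(r,m-k)^t$, whose rate is $\kappa+o(1)$ by~\eqref{eq:clt}. Thus $H(Y_V)\leq(1-\gamma+o(1))|V|$. The chain rule and translation invariance give, for large $m$,
\[H(X_0\mid Y_{V^*})\leq H(Y_0\mid Y_{V^*})\leq H(Y_V)/|V|\leq1-\gamma/2.\]
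For $a\in\F_2^t$, let $\pi_V(a)=\Pr[X_0=a\mid Y_{V^*}]$ and $g_{V,a}=\pi_V(X_0+a)$. By linearity, $g_{V,a}$ is a function of $Z_{V^*}$ alone. Jensen's inequality gives $\E g_{V,0}\geq q^{\gamma/2-1}$. The code and the noise are invariant under $\mathrm{GL}_t(\F_2)$, so the numbers $\E g_{V,a}$ with $a\neq0$ are equal, and hence at most $1/q$.

Now take $V$ at random, and expand $g_{V,a}$ in an orthonormal product basis for functions of $Z$ that contains the constant $1$. The coefficient $\hat g_{V,a}(\chi)$ vanishes unless every coordinate on which $\chi$ depends lies in $V^*$. For $\chi\neq1$ this has probability at most $2^{-k}$. By the Cauchy-Schwarz inequality,
\[\operatorname{Var}(\E_Vg_{V,a})=\sum_{\chi\neq1}\big(\E_V\hat g_{V,a}(\chi)\big)^2\leq2^{-k}\E_V\sum_\chi\hat g_{V,a}(\chi)^2\leq2^{-k}.\]
So the symbol $a$ maximizing $\E_V\pi_V(a)$ equals $X_0$ with probability $1-o(1)$. The same holds at every coordinate, and Fano's inequality gives $H(X\mid Y)=o(n)$. Consequently,
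\[H(Y)=H(X)+H(Z)-H(X\mid Y)=(1-\gamma+o(1))n.\]

Marton's transportation inequality~\cite{Marton} states that $Y$ can be coupled with a uniform word $\bv$ so that $\E d^{(t)}(\bv,Y)\leq\sqrt{n(n-H(Y))(\ln q)/2}$. Hence $\E d^{(t)}(\bv,X)\leq(\rho'+\sqrt{\gamma(\ln q)/2}+o(1))n$. Now let $\rho'\to\rho$.
\end{IEEEproof}

To cover an arbitrary word, we cut it into blocks and subtract a single codeword that makes each block nearly uniform. The blocks remain dependent, but only their average distance from a code will matter.

\begin{theorem}\label{th:rate}
For constant $t$, uniformly in $0\leq r\leq m$,
\[\frac{R_t(r,m)}{2^m}=H_{2^t}^{-1}\Big(1-\frac{K(r,m)}{2^m}\Big)+o(1).\]
\end{theorem}
\begin{IEEEproof}
Lemma~\ref{lem:ball} gives the lower bound. By compactness, it suffices to prove the upper bound along sequences whose rate tends to some $\kappa\in[0,1]$. For $\kappa=0$ use $\Delta_t(r,m)\geq0$. For $\kappa=1$ use $R_t(r,m)\leq2^m-K(r,m)$, which follows by matching a word on an information set. So let $0<\kappa<1$ and $\rho=H_q^{-1}(1-\kappa)$. Put
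\[k=\lfloor m^{2/3}\rfloor,\qquad\ell=m-k,\qquad r_1=\lceil k/2+k^{2/3}\rceil,\qquad r_2=r-r_1.\]
We have $k/\sqrt m\to\infty$ and $k^{2/3}=o(\sqrt m)$. By~\eqref{eq:clt}, the rates of $\rmc(r_1,k)$ and $\rmc(r,\ell)$ tend to $1$, while that of $\rmc(r_2,\ell)$ tends to $\kappa$.

Let $\bv:\F_2^k\times\F_2^\ell\to\F_2^t$ be arbitrary, write $\bv_u=\bv(u,\cdot)$, and choose $\bg\in\rmc(r,\ell)^t$ at random. For each $u$, the word $\bv_u-\bg$ is uniform on an information set of $\rmc(r,\ell)$. Resampling its other $o(2^\ell)$ symbols makes it uniform. By Lemma~\ref{lem:average},
\[\E_{\bg}\,d^{(t)}(\bv_u-\bg,\rmc(r_2,\ell)^t)\leq(\rho+o(1))2^\ell,\]
uniformly in $u$ and $\bv$. Hence there are $\bg$ and words $\bc_u\in\rmc(r_2,\ell)^t$ with $\sum_ud^{(t)}(\bv_u,\bg+\bc_u)\leq(\rho+o(1))2^m$.

Let $I$ be an information set of $\rmc(r_1,k)$. For $u\in I$, let $e_u\in\rmc(r_1,k)$ equal $1$ at $u$ and $0$ on the rest of $I$. The map
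\[\bc(x,y)=\bg(y)+\sum_{u\in I}e_u(x)\bc_u(y)\]
lies in $\rmc(r,m)^t$ and equals $\bg+\bc_u$ on every block $u\in I$. The other blocks contain $o(2^m)$ points in total. Thus $d^{(t)}(\bv,\bc)\leq(\rho+o(1))2^m$.
\end{IEEEproof}

In particular, $R_t(\lfloor m/2\rfloor,m)/2^m\to H_{2^t}^{-1}(\frac12)$. The endpoint $\alpha=\frac12$ should therefore be excluded from Lemma~18 of the preprint version of~\cite{EWS}, which gives the limit $1-2^{-t}$ and whose proof uses $H_2(\alpha)<1$.

\begin{table}[t]
\caption{Bounds on $\Delta_t(r,m)$ for constant $t$. The last three rows omit $o(1)$ terms.}
\label{tab:summary}
\centering
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{l|c|c|c|c}
\hline\hline
Regime&Quantity&Lower bound in~\cite{EWS}&New lower bound&Ball-covering upper bound\\\hline
$r\geq2$ constant&$\Delta_t/2^{m/2}$&$\Omega(1)$&$\Omega(m^{(r-1)/2})$&$O(m^{r/2})$\\\hline
$r=\alpha m$, $0<\alpha<1-\frac1{\sqrt2}$&$\frac1m\log_2\Delta_t$&$\frac12+\alpha\log_2(1+\sqrt2)$&$\frac12(1+H_2(\alpha))$&$\frac12(1+H_2(\alpha))$\\\hline
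$r=\alpha m$, $1-\frac1{\sqrt2}\leq\alpha<\frac12$&$\frac1m\log_2\Delta_t$&$H_2(\alpha)$&$\frac12(1+H_2(\alpha))$&$\frac12(1+H_2(\alpha))$\\\hline
rate $\kappa$&$\Delta_t/2^m$&&$1-\frac1q-H_q^{-1}(1-\kappa)$&$1-\frac1q-H_q^{-1}(1-\kappa)$\\
\hline\hline
\end{tabular}
\end{table}

\section{Conclusion}
\label{sec:conc}

The ball-covering bound gives the normalized radius $R_t(r,m)/2^m$ up to $o(1)$ for all $r$, and it gives the exponent of $\Delta_t(r,m)$ for $1\leq r\leq m/2$. In particular, in the binary case the optimal rate found in~\cite{LSW} is attained by one explicit family of linear codes, for all fixed $t$ at once.

Several questions remain. The natural conjecture is that $\Delta_t(r,m)=\Theta(\sqrt{2^mK(r,m)})$ for all $2\leq r\leq m/2$. For $t=1$ and constant $r$, this is the behavior of a random word~\cite{Schmidt}. We have not proved the conjecture. Theorem~\ref{th:fixed} falls short of it by a factor of order $\sqrt m$, and Theorem~\ref{th:exponent} by a subexponential factor. For $r=t=1$, bent functions show that the order in Theorem~\ref{th:fixed} is the true one.

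Our results also do not narrow the gaps of~\cite{EWS} when $m-r$ is constant or $r/m$ is a constant above $\frac12$, since there $R_t(r,m)=o(2^m)$. Finally, our proofs are not algorithmic, and we do not know whether the new radii can be achieved in time polynomial in the code length.

\end{document}
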